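\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\title{Effective action for dilaton coupled scalars in two dimensions:
a closed form with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The conformal anomaly does not fix the Weyl invariant part of the
one-loop action $W$ of a scalar with dilaton coupling $e^{-2\vp}$. For
arbitrary coupling and measure on the Euclidean plane we express this part
exactly as a positive Fredholm determinant with an elementary kernel. We
then construct a closed form $\Gamma$, made of the anomaly terms and a
bilocal integral of $\log\cosh(\vp(x)-\vp(y))$, and prove
$\Gamma(\mu/e)\le W(\mu)\le\Gamma(9\mu)$, where $\mu$ is the normalization
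scale. The background need be neither weak nor slowly varying. Applications
to strong coupling and to $D$-dimensional black holes are given.
\end{abstract}

\section{Introduction}

The s-wave of a massless scalar in $D\ge4$ dimensions is a two-dimensional
field whose kinetic term is multiplied by a function $e^{-2\vp}$ of the
dilaton. Its effective action is the basic input for back reaction in
spherically reduced gravity (SRG). Without the dilaton this action follows
from the conformal anomaly \cite{Polyakov}. With it, a Weyl invariant
functional remains undetermined.

Mukhanov, Wipf and Zelnikov \cite{MWZ} approximated that functional by a
Coleman--Weinberg term, which is suited to slowly varying fields. Kummer
and Vassilevich \cite{KV} proposed a closed form for general coupling and
measure. It is not exact: it misses a nonlocal term of second order
\cite{LMR,GZ}. Gusev and Zelnikov \cite{GZ} obtained the action through
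third order in $\vp$, and duality removes all odd orders from the invariant
part \cite{ST,VZ}. Other approaches use curvature expansions \cite{HK},
interpolate between heat kernel asymptotics \cite{BM}, or choose invariant
terms to fit physical conditions \cite{WX}. Fitted terms are still in use
\cite{Wu}. Nonperturbative bounds exist for other two-dimensional
determinants \cite{Seiler,Fry}, but we know of no closed form for this one
whose error is controlled on general backgrounds.

Here we supply such a form. Write
\begin{equation}
N=\int d^2x\,(\nabla\vp)^2,\qquad \delta=\vp(x)-\vp(y),
\end{equation}
let $W_{an}$ be the anomaly action (\ref{Wan}) below, and let $\gamma$ be
Euler's constant. We define
\begin{equation}
\Gamma(\mu)=W_{an}+\lim_{\epsilon\to0}\Bigg[\frac1{2\pi^2}
\int\limits_{|x-y|>\epsilon}\!\! d^2x\,d^2y\,
\frac{\log\cosh\delta}{|x-y|^4}
+\frac N{4\pi}\Big(\log\frac{\mu\epsilon}2+\gamma-1\Big)\Bigg]
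\label{Gamma}
\end{equation}
and prove that the exact $\zeta$-regularized action satisfies
\begin{equation}
-\frac N{4\pi}\;\le\;W(\mu)-\Gamma(\mu)\;\le\;
\Big(\frac32+\log2\Big)\frac N{4\pi}
\label{main}
\end{equation}
for all smooth backgrounds of compact support. The error is thus never
larger than the effect of a fixed finite counterterm. The actions of
\cite{KV,GZ} obey no such bound, whatever the constants.

Section 2 defines $W$ and isolates its unknown part. In Section 3 we
derive two exact representations of that part. Each yields one side of
Eq.~(\ref{main}) in Section 4. Section 5 treats strong coupling and black
holes.

\section{Dilaton coupled scalars on the plane}

\subsection{Action and anomaly}

We work in Euclidean signature with
$g_{\mu\nu}=e^{2\rho}\delta_{\mu\nu}$. The action of the scalar $f$ is
$\frac12\int\sqrt g\,e^{-2\vp}(\nabla f)^2$, and its measure is defined by
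the norm $\int\sqrt g\,e^{-2\psi}f^2$. For SRG both $\vp$ and $\psi$ equal
the dilaton $\phi$. Until Section 5 the fields $\rho,\vp,\psi$ are
arbitrary real smooth functions of compact support. The fluctuation
operator is unitarily equivalent to
\begin{equation}
A=e^{-\omega}He^{-\omega},\qquad H=-\Delta+V,\qquad
V=(\nabla\vp)^2-\Delta\vp,
\end{equation}
with $\omega=\rho+\vp-\psi$ and flat derivatives. Note that $He^{-\vp}=0$.
The effective action is
\begin{equation}
W=-\frac12\lim_{m\to0}\frac d{ds}\Big|_{s=0}\mu^{2s}
\Tr\big[(A+m^2)^{-s}-(-\Delta+m^2)^{-s}\big].
\end{equation}

The dependence on $\omega$ is known \cite{MWZ,VZ}. The operators
$A_t=e^{-t\omega}(H+m^2e^{2\omega})e^{-t\omega}$ end at $A_1=A+m^2$, and
the heat kernel coefficient $a_1$ gives
\[
\frac d{dt}\,\frac12\log\det A_t=\frac1{4\pi}\int d^2x\;\omega
\Big(\frac t3\Delta\omega+V+m^2e^{2\omega}\Big).
\]
Integration over $t$ yields, for $m\to0$,
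\begin{equation}
W_{an}=\frac1{24\pi}\int d^2x\,\big(\omega\Delta\omega+6\omega V\big).
\label{Wan}
\end{equation}
For $\psi=\vp$ this is the conformal gauge action of \cite{KV}, up to a
multiple of $N$.

\subsection{The Weyl invariant part}

We use the Schatten classes $\Sch_p$ and the regularized determinants
$\det_p$, whose logarithmic series omit the traces of the first $p-1$
powers \cite{Simon}. With $V_m=V+m^2(e^{2\omega}-1)$,
\[
\log\det A_0=\log{\det}_2\big(1+(m^2-\Delta)^{-1}V_m\big)
+\frac1{2\pi}\log\frac\mu m\int V_m .
\]
On a disc containing the supports the kernel of $(m^2-\Delta)^{-1}$ is
$G_0+c_m+O(m^2\log m)$, where
\[
G_0=-\frac1{2\pi}\log|x-y|,\qquad
c_m=-\frac1{2\pi}\Big(\log\frac m2+\gamma\Big).
\]
The constant $c_m$ is an operator of rank one. Hence the $\det_2$ above
equals $e^{-c_m\int V_m}(\alpha_0+c_m\alpha_1+o(1))$, with
\[
\alpha_0={\det}_2(1+G_0V),\qquad
\alpha_1=\alpha_0\int V(1+G_0V)^{-1}1 .
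\]
Both are entire in $\lambda$ under $\vp\to\lambda\vp$. From
$Ve^{-\vp}=\Delta(e^{-\vp}-1)$ we get $(1+G_0V)e^{-\vp}=1$. So
$\alpha_1=\alpha_0\int\Delta e^{-\vp}=0$ for small $\lambda$, and then for
all $\lambda$. Therefore
\begin{equation}
W=W_{an}+\frac12\log{\det}_2(1+G_0V)
+\frac N{4\pi}\Big(\log\frac\mu2+\gamma\Big).
\label{W2det}
\end{equation}
For $p\ne0$ the Fourier transform of $\log^2|x|$ is
$-4\pi p^{-2}(\log(2/|p|)-\gamma)$. With it the quadratic term of
\cite{GZ} can be split off:
\begin{equation}
W=W_{an}+W_2+\tfrac12U,\qquad
W_2=\frac1{4\pi}\int\frac{d^2p}{(2\pi)^2}\,p^2|\hat\vp(p)|^2
\log\frac\mu{|p|}.
\label{split}
\end{equation}
The functional $U[\vp]$ contains all orders beyond the second. It is the
quantity to be found.

\section{Exact effective action}

In this section $\vp$ is replaced by $\lambda\vp$, and a dot denotes
$d/d\lambda$. By Eq.~(\ref{W2det}) $e^{U}$ is entire, so it is enough to
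identify Taylor coefficients at $\lambda=0$. The sign $\simeq$ means that
the coefficients of $\lambda^n$ agree for all $n\ge2$.

The coefficients of the operators below are pseudodifferential operators.
For such an operator $M$, with kernel of compact support in $x$, we use
\[
\Tr M=\lim_{\ell\to0}\int d^2x\,{\rm tr}\,M(x,x+\ell),
\]
which is the usual trace for orders below $-2$. A derivative may always be
moved cyclically, because the difference is the integral of a total
derivative. A smooth matrix function may be moved around an operator of
order at most $-2$, because the difference is $O(|\ell|\log|\ell|)$. These
two rules cover every cyclic move that leads to Eqs.~(\ref{a}) and
(\ref{b}).

\subsection{Dirac representation}

Let $\Pi_0$ be the orthogonal projector on square integrable gradient
fields, and $\Pi$ the one on $e^{-\lambda\vp}\,{\rm Ran}\,\Pi_0$. Denote
rotation by $\pi/2$ by $*$, and put
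\[
d_\pm=\nabla\pm\lambda\nabla\vp,\qquad
\cD(f_1,f_2)=d_+f_1+*\,d_-f_2,\qquad \cD=\cD_0+\lambda Q .
\]
Then $H=d_+^\dagger d_+$. Such first order systems are familiar from the
conductivity equation \cite{BU}. Let $\cG_0$ be the decaying Green function
of $\cD_0$. For small $\lambda$ the series
\[
G=\sum_{n\ge0}(-G_0V)^nG_0,\qquad
\cG=\sum_{n\ge0}(-\lambda\cG_0Q)^n\cG_0
\]
are two-sided inverses of $H$ and $\cD$ on test functions. Their
coefficients of $\lambda^n$ have order at most $-n-2$ and $-n-1$,
respectively.

For a test field $v$ let $(f_1,f_2)=\cG v$. Then $f_i=O(|x|^{-1})$ and
$\nabla f_i=O(|x|^{-2})$. The two terms of $v=d_+f_1+*d_-f_2$ lie in the
mutually orthogonal spaces $e^{-\lambda\vp}{\rm Ran}\,\Pi_0$ and
$e^{\lambda\vp}{\rm Ran}(1-\Pi_0)$. Since $d_+^\dagger{*}d_-=0$, we have
$Hf_1=d_+^\dagger v$. The decay of $f_1$ implies $f_1=-G_0\Delta f_1$,
hence $f_1=Gd_+^\dagger v$. With $\sigma_3={\rm diag}(1,-1)$ this shows
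\begin{equation}
\Pi=d_+Gd_+^\dagger,\qquad 2\Pi-1=\cD\sigma_3\cG .
\end{equation}

Now $\dot d_+=[d_+,\vp]$ gives
$\dot H=\vp H+H\vp-2d_+^\dagger\vp\,d_+$. From Eq.~(\ref{W2det}),
\begin{equation}
\dot U\simeq\Tr\dot HG\simeq-2\Tr\vp\Pi .
\label{a}
\end{equation}
Likewise $Q=[\cD,\vp]\sigma_3$ gives
\begin{equation}
\Tr Q\cG\simeq\Tr\vp\sigma_3\cG\cD-\Tr\vp\cD\sigma_3\cG
\simeq-2\Tr\vp\Pi .
\label{b}
\end{equation}
Thus $U=-\sum_{n\ge3}(-\lambda)^n\Tr(\cG_0Q)^n/n$.

Put $\partial=\partial_1-i\partial_2$ and $q=\partial\vp$, so that
$|q|=|\nabla\vp|$. In the components $f_1\pm if_2$ and $v_1\pm iv_2$,
\[
\cD=\begin{pmatrix}\bar\partial&\lambda\bar q\\
\lambda q&\partial\end{pmatrix}.
\]
Conjugating $\cG_0Q$ with $|\nabla|^{1/2}$ leaves the traces unchanged and
produces
\begin{equation}
K=\begin{pmatrix}0&-\Theta^\dagger k^\dagger\\ \Theta k&0\end{pmatrix},
\qquad k=|\nabla|^{-1/2}q\,|\nabla|^{-1/2},\qquad
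\Theta=|\nabla|\partial^{-1},
\end{equation}
where $\Theta$ is unitary. Cwikel's theorem \cite{Cwikel} bounds the weak
$\Sch_4$ norm of $a(x)b(-i\nabla)$ by a constant times
$\|a\|_{L^4}\|b\|_{L^{4,\infty}}$. Applied to
$|q|^{1/2}|\nabla|^{-1/2}$ it gives
\begin{equation}
\|K\|_{\Sch_3}\le{\rm const}\,\sqrt N .
\label{cw}
\end{equation}
Continuing to $\lambda=1$ we obtain
\begin{equation}
e^U={\det}_3(1+K).
\label{dirac}
\end{equation}
Since $K$ is off-diagonal, $U$ is even in $\lambda$, in agreement with
\cite{ST,VZ}.

\subsection{Positive representation}

Consider the involution
\[
Y=e^{-\lambda\vp}(2\Pi_0-1)e^{\lambda\vp}=T+Z,\qquad
T^\dagger=T,\quad Z^\dagger=-Z .
\]
From $Y^2=1$ and $\dot Y=-[\vp,Y]$ it follows that
\begin{equation}
TZ=-ZT,\qquad T^2=1+Z^\dagger Z,\qquad \dot T=-[\vp,Z].
\label{alg}
\end{equation}
The oblique projector $E=(1+Y)/2$ has the same range as $\Pi$. Hence
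$\Pi(E+E^\dagger-1)=E$, which is the identity of Kerzman and Stein
\cite{KS}. Here it reads $2\Pi-1=(1+Z)T^{-1}$. As $T$ is even and $Z$ is
odd in $\lambda$, the odd part of $2\Pi$ is $ZT^{-1}$.

The coefficient $Y_n$ of $\lambda^n$ has the kernel of $2\Pi_0-1$
multiplied by $(-\delta)^n/n!$. For $n\ge1$ this is a compactly supported
operator of order $-n$ plus trace class tails. (The tails are smooth,
compactly supported in one variable and decay quadratically in the other.)
So $Y_1\in\Sch_3$, $Y_2\in\Sch_{3/2}$ and $Y_n\in\Sch_1$ for $n\ge3$, and
every product of total degree at least three is of trace class. Moreover
$\partial_\lambda^3Y=6e^{-\lambda\vp}Y_3e^{\lambda\vp}$ shows that
$Z-\lambda Y_1$ is entire in the trace norm. The function
\[
\tilde U=\tfrac14\Tr\big[\log(1+Z^\dagger Z)-\lambda^2Y_1^\dagger Y_1\big]
\]
is therefore analytic along the whole real axis. It is even and
$O(\lambda^4)$. From order $\lambda^3$ on, Eqs.~(\ref{alg}) give
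\[
\frac{d\tilde U}{d\lambda}=\tfrac12\Tr\dot TT^{-1}
=-\tfrac12\Tr\vp\,(ZT^{-1}-T^{-1}Z)=-\Tr\vp ZT^{-1}.
\]
This is the odd part of Eq.~(\ref{a}). Hence $U=\tilde U$ near zero, and
by analyticity for all real $\lambda$.

In complex components $2\Pi_0-1$ is off-diagonal, with entries $B^\dagger$
and $B$. Here $B=\partial\bar\partial^{-1}$ is the unitary Beurling
transform. Its kernel is $-1/\pi(z-w)^2$, where $z,w$ are the complex
coordinates of $x,y$. At $\lambda=1$ the entries of $Z$ are $-S^\dagger,S$
and those of $Y_1$ are $-C^\dagger,C$, with
\begin{equation}
S(z,w)=\frac{\sinh\delta}{\pi(z-w)^2},\qquad
C(z,w)=\frac{\delta}{\pi(z-w)^2}.
\end{equation}
Writing $h(s)=s-\log(1+s)$, we arrive at the exact formula
\begin{align}
U&=\tfrac12\Tr\big[\log(1+S^\dagger S)-C^\dagger C\big]\nonumber\\
&=\frac1{2\pi^2}\int d^2x\,d^2y\,\frac{\sinh^2\delta-\delta^2}{|x-y|^4}
-\frac12\Tr h(S^\dagger S).
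\label{exact}
\end{align}
Invariance under M\"obius maps and under $\vp\to-\vp$ is manifest.

Formally, Eq.~(\ref{exact}) also shows what the doubling of fields in
\cite{KV} leaves out. For $\psi=\vp$ the operator used there has the blocks
$P=(\partial+q)^\dagger(\partial+q)$ and $\bar P$, whereas
$H=(P+\bar P)/2$. Doubling thus replaces an arithmetic mean by a geometric
one. The missing factor $\det H/\sqrt{\det P\det\bar P}$ is
$\det(1+S^\dagger S)^{1/2}$.

\section{Effective action in closed form}

We introduce
\begin{equation}
F(s)=\frac{s^2}2-\log\cosh s,\qquad
I=\frac1{\pi^2}\int d^2x\,d^2y\,\frac{F(\delta)}{|x-y|^4}.
\end{equation}
The function $F$ is convex, with $F''=\tanh^2$. The elementary integral
\[
\int_{|\ell|>\epsilon}d^2\ell\,\frac{2(1-\cos p\cdot\ell)}{|\ell|^4}
=\pi p^2\Big(\log\frac2{\epsilon|p|}+1-\gamma\Big)+o(1)
\]
turns Eq.~(\ref{Gamma}) into $\Gamma=W_{an}+W_2-I/2$. By
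Eq.~(\ref{split}),
\begin{equation}
W-\Gamma=\tfrac12(U+I).
\label{diff}
\end{equation}

One estimate is needed twice (cf.\ \cite{BBM}). Let $\Psi\ge0$ be even and
convex with $\Psi(0)=0$. The difference
$\delta_\ell(x)=\vp(x+\ell)-\vp(x)$ is an average of translates of
$\ell\cdot\nabla\vp$, so Jensen's inequality gives
\begin{equation}
\int d^2x\,\Psi(\delta_\ell)\le\int d^2x\,\Psi(\ell\cdot\nabla\vp).
\label{jen1}
\end{equation}
Integration over $\ell$ in polar coordinates yields
\begin{equation}
\int d^2x\,d^2y\,\frac{\Psi(\delta)}{|x-y|^4}
\le\pi N\int_0^\infty\frac{\Psi(s)}{s^3}\,ds .
\label{jen2}
\end{equation}

\subsection{Lower bound}

The operator $(Y^\dagger Y)^{-1}=YY^\dagger$ is unitarily equivalent to
$Y^\dagger Y$. So the compact operator $\log|Y|$ has eigenvalues
$\pm r_j$, with $r_1\ge r_2\ge\dots\ge0$. Furthermore
\[
Z^\dagger Z=\tfrac14(Y^\dagger Y+YY^\dagger-2)=\sinh^2\log|Y| ,
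\]
so the singular values of $S$ are $\sinh r_j$. Let $s_j$ be those of $C$.
If two positive compact operators differ by a trace class operator, the
trace of the difference is the sum of the differences of their ordered
eigenvalues. This is a case of Krein's trace formula \cite{Yafaev}. Hence
Eq.~(\ref{exact}) becomes
\[
U=\sum_j\big(\log\cosh r_j-\tfrac12s_j^2\big).
\]

Restore $\lambda$ for a moment. Then $r_1+\dots+r_n=\log\|\wedge^nY\|$.
An imaginary shift of $\lambda$ conjugates $Y$ by a unitary operator, so by
the three lines theorem this sum is convex in real $\lambda$. It vanishes
at $\lambda=0$ and has right derivative $s_1+\dots+s_n$ there. At
$\lambda=1$, therefore,
\[
r_1+\dots+r_n\ge s_1+\dots+s_n\qquad\hbox{for all }n .
\]
(For matrices this is the exponential metric increasing property
\cite{Bhatia}.) Such inequalities between partial sums are preserved by
convex increasing functions, in particular by $\log\cosh$. We conclude
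\begin{equation}
U\ge-\sum_jF(s_j).
\label{low1}
\end{equation}

To compare this sum with $I$, fix $\tau>0$. Let $C_\tau$ be obtained from
$C$ by the replacement
\[
\delta\;\longrightarrow\;\frac{\delta}{1+\delta^2/\tau^2}
=\tau\int_0^\infty dv\,e^{-v}\sin\frac{v\delta}\tau .
\]
The kernel $\sin(a\delta)/\pi(z-w)^2$ belongs, up to a phase, to half the
difference of the unitary operators $e^{\pm ia\vp}Be^{\mp ia\vp}$. Thus
$\|C_\tau\|\le\tau$ and $s_j\le\tau+s_j(C-C_\tau)$. This implies
\[
\sum_j(s_j-\tau)_+^2\le\|C-C_\tau\|_{\Sch_2}^2
=\frac1{\pi^2}\int d^2x\,d^2y\,
\frac{(|\delta|-\tau)_+^2+\tau^2\Psi(\delta/\tau)}{|x-y|^4},
\]
where
\[
\Psi(s)=\frac{s^6}{(1+s^2)^2}-(|s|-1)_+^2 .
\]
The second derivative of the first term of $\Psi$ is
\[
\frac{30s^4+8s^6+2s^8}{(1+s^2)^4}=2+\frac{18s^4-8s^2-2}{(1+s^2)^4}.
\]
It is nonnegative everywhere and exceeds $2$ for $|s|\ge1$, so $\Psi$ is
convex. Integrated with $ds/s^3$ up to $\Lambda\to\infty$, the two terms of
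$\Psi$ give $\log\Lambda-\frac12$ and $\log\Lambda-\frac32$. Hence
$\int_0^\infty\Psi\,ds/s^3=1$, and Eq.~(\ref{jen2}) yields
\begin{equation}
\sum_j(s_j-\tau)_+^2\le\frac1{\pi^2}\int d^2x\,d^2y\,
\frac{(|\delta|-\tau)_+^2}{|x-y|^4}+\frac N\pi .
\label{low2}
\end{equation}
Finally $F(s)=\frac12\int_0^\infty(|s|-\tau)_+^2\,d(\tanh^2\tau)$, and
this measure has total mass one. Averaging Eq.~(\ref{low2}) with it and
using Eq.~(\ref{low1}) we obtain
\begin{equation}
U\ge-I-\frac N{2\pi}.
\label{lower}
\end{equation}

\subsection{Upper bound}

Here we start from Eq.~(\ref{dirac}). The first step is in the spirit of
Seiler's estimates for the Yukawa model \cite{Seiler}. Compress $K$ by
block diagonal projectors of finite rank that increase to the identity, and
call the results $K_n$. The diagonal blocks of $(1+K_n)^\dagger(1+K_n)$
make up $1+K_n^\dagger K_n$. The determinant of a positive matrix is at
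most the product of those of its diagonal blocks (Fischer's inequality).
Since $\Tr K_n=0$,
\begin{align*}
\log|{\det}_3(1+K_n)|
&\le\tfrac12\Tr\log(1+K_n^\dagger K_n)+\tfrac12{\rm Re}\Tr K_n^2\\
&=\tfrac14\|K_n+K_n^\dagger\|_{\Sch_2}^2-\tfrac12\Tr h(K_n^\dagger K_n).
\end{align*}
Compression does not increase the norm, and $K_n\to K$ in $\Sch_3$. Thus
\begin{equation}
U\le\tfrac12\|[\Theta,k]\|_{\Sch_2}^2-\Tr h(k^\dagger k).
\label{up1}
\end{equation}
Let $\alpha$ be the angle between the momenta $\xi$ and $\xi+p$. The first
term is
\begin{equation}
\int\frac{d^2p}{(2\pi)^2}|\hat q(p)|^2\int\frac{d^2\xi}{(2\pi)^2}\,
\frac{1-\cos\alpha}{|\xi||\xi+p|}=\frac N{2\pi}\log4 .
\label{up2}
\end{equation}
Indeed, in elliptic coordinates with foci $0$ and $-p$ the integral over
$d^2\xi$ is
\[
\int_0^\infty\!du\int_0^{2\pi}\!dv\,\frac{2\sin^2v}{\sinh^2u+\sin^2v}
=4\pi\int_0^\infty(1-\tanh u)\,du=4\pi\log2 .
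\]

For the second term we use the coherent state method of Berezin and Lieb
\cite{BL}. The unit vectors
\[
\hat\chi_{x,t}(\xi)=(8\pi t^3|\xi|)^{1/2}e^{-t|\xi|-i\xi\cdot x},
\qquad t>0,
\]
resolve the identity with the measure $d^2x\,dt/4\pi t^3$. The vectors
$\chi'=|\nabla|^{-1}\chi/\sqrt2\,t$ are normalized as well. The functions
$e^{-t|\xi|}/|\xi|$ and $e^{-t|\xi|}$ are the Fourier transforms of
$(x^2+t^2)^{-1/2}/2\pi$ and $t(x^2+t^2)^{-3/2}/2\pi$. Therefore
\[
\langle\chi'_{x,t},k\chi_{x,t}\rangle=\sqrt2\,t\,\partial\vp_t(x),
\qquad \vp_t=\eta_t\star\vp,\qquad
\eta_t(x)=\frac{t^2}{\pi(x^2+t^2)^2},
\]
where $\star$ denotes convolution and $\eta_t$ is a probability density.
As $h$ is convex and increasing,
\[
\langle\chi,h(k^\dagger k)\chi\rangle\ge h(\|k\chi\|^2)
\ge h(|\langle\chi',k\chi\rangle|^2).
\]
It follows that
\begin{equation}
\Tr h(k^\dagger k)\ge L:=\int\frac{d^2x\,dt}{4\pi t^3}\,
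h\big(2t^2(\nabla\vp_t)^2\big).
\label{up3}
\end{equation}

It remains to compare $L$ with $I$. For given $\ell$ choose
$t=\beta|\ell|$ with $\beta=1/\sqrt8$, and put
$\sigma_\ell=\eta_t\star\delta_\ell$. Convexity gives
$\int\log\cosh\sigma_\ell\le\int\log\cosh\delta_\ell$. Together with
Eq.~(\ref{jen1}) for $\vp_t$ this implies
\begin{equation}
\int d^2x\,F(\delta_\ell)\le\int d^2x\,F(\ell\cdot\nabla\vp_t)
+\frac12\int d^2x\,(\delta_\ell^2-\sigma_\ell^2).
\label{up4}
\end{equation}
We integrate this with $d^2\ell/\pi^2|\ell|^4$. The left side becomes $I$.

The first term on the right becomes
$\int(d^2x\,dt/4\pi t^3)\langle F(2b\cos\theta)\rangle$, where
$b=\sqrt2\,t|\nabla\vp_t|$ and the brackets denote the average over
$\theta$. We use $s\tanh s\ge s^2/(1+s^2/3)$, and then Jensen's inequality
with the weight $2\cos^2\theta$:
\[
\frac d{db}\langle\log\cosh(2b\cos\theta)\rangle
\ge\Big\langle\frac{4b\cos^2\theta}{1+\frac43b^2\cos^2\theta}\Big\rangle
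\ge\frac{2b}{1+b^2}.
\]
So $\langle F(2b\cos\theta)\rangle\le h(b^2)$, and this term is at most
$L$.

By Plancherel's theorem the second term of Eq.~(\ref{up4}) becomes
$cN/2\pi$, with
\[
c=\int_0^\infty\frac{du}u\;\frac{4(1-J_0(u))}{u^2}\,
\big(1-\hat\eta_\beta(u)^2\big).
\]
The factor $4(1-J_0)/u^2$ is the characteristic function of a random vector
$X$ with density $(2/\pi)\log(1/|X|)$ on the unit disc. It has
${\bf E}\log|X|=-1$ and ${\bf E}|X|^2=\frac14$. Let $X_1,X_2$ be
independent of $X$ and of each other, with density $\eta_\beta$. We use
\[
\int_0^\infty\big(J_0(au)-J_0(a'u)\big)\frac{du}u=\log\frac{a'}a,\qquad
{\bf E}\log|x+X_2|=\tfrac12\log(x^2+\beta^2)
\]
and find
\[
c={\bf E}\log|X+X_1+X_2|-{\bf E}\log|X|
=1+\tfrac12{\bf E}\log\big(|X+X_1|^2+\beta^2\big).
\]
The variable $\nu=\beta^2/(\beta^2+|X_1|^2)$ is uniform on $[0,1]$. Thus
${\bf E}\log\nu=-1$ and
${\bf E}[\nu(|X+X_1|^2+\beta^2)]=\frac18+\beta^2=\frac14$. Concavity of
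the logarithm now gives $c\le\frac32-\log2$, that is
\begin{equation}
I\le L+\Big(\frac32-\log2\Big)\frac N{2\pi}.
\label{up5}
\end{equation}
Equations (\ref{up1})--(\ref{up3}) and (\ref{up5}) combine to
\begin{equation}
U\le-I+\Big(\frac32+\log2\Big)\frac N{2\pi}.
\label{upper}
\end{equation}

\subsection{Covariant form}

Equations (\ref{diff}), (\ref{lower}) and (\ref{upper}) prove
Eq.~(\ref{main}). Since $\mu\,\partial_\mu\Gamma=N/4\pi$ and
$2e^{3/2}<9$, we have in particular
\begin{equation}
\Gamma(\mu/e)\le W(\mu)\le\Gamma(9\mu).
\label{window}
\end{equation}

For SRG, $\omega=\rho$. The term $\int\rho(\nabla\phi)^2/4\pi$ of
Eq.~(\ref{Wan}) then converts the flat cutoff in Eq.~(\ref{Gamma}) into
one on the geodesic distance $d(x,y)$. Also
$(\nabla_\mu\nabla_{\nu'}G_0)^2=1/2\pi^2|x-y|^4$, where the prime refers
to $y$. With $\sqrt gR=-2\Delta\rho$ the closed form becomes
\begin{align}
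\Gamma_{SRG}={}&\frac1{96\pi}\int\sqrt g\,\big(R\Box^{-1}R+12\phi R\big)
\nonumber\\
&+\lim_{\epsilon\to0}\bigg[\iint_{d>\epsilon}\sqrt g\sqrt{g'}\,
(\nabla_\mu\nabla_{\nu'}\Box^{-1})^2\log\cosh(\phi-\phi')\nonumber\\
&\qquad\qquad+\frac N{4\pi}\Big(\log\frac{\mu\epsilon}2+\gamma-1\Big)\bigg].
\end{align}
Like the Polyakov action it needs only the Green function of the minimally
coupled field. It agrees with $W$ through third order in $\phi$.

\section{Strong coupling and black holes}

Let $\vp=\psi=\lambda\vp_0$ with fixed $\vp_0\ne0$ and
$\lambda\to\infty$, so that $N=\lambda^2N_0$. Split the integral in
Eq.~(\ref{Gamma}) at $|x-y|=1/\lambda$. In the outer region
$\log\cosh\delta\le|\delta|$ and Eq.~(\ref{jen1}) give $O(\lambda^2)$. In
the inner region $\log\cosh\delta=\delta^2/2+O(\delta^4)$ gives
$-(N/4\pi)\log(\lambda\epsilon)+O(\lambda^2)$. By Eq.~(\ref{main}),
\begin{equation}
W=-\frac{N_0}{4\pi}\,\lambda^2\log\lambda+O(\lambda^2).
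\label{strong}
\end{equation}
This proves the leading logarithm suggested by the Coleman--Weinberg term
of \cite{MWZ}. The actions of \cite{KV,GZ} are polynomials of degree two in
$\lambda$, so their errors divided by $N$ are unbounded.

Equation (\ref{strong}) also shows that the expansion in powers of the
dilaton has a finite radius of convergence. Otherwise the entire function
$\det_3(1+\lambda K)$, which is of finite order, would have no zeros, and
$U$ would be a polynomial.

The positive form (\ref{exact}) instead gives approximations that converge
at any strength. If $x_j$ are the eigenvalues of $S^\dagger S$, then
\[
\Tr h(S^\dagger S)=\int_0^1t\,dt\int\frac{d\varsigma(x)}{1+tx},\qquad
d\varsigma=\sum_jx_j^2\,\delta(x-x_j)\,dx .
\]
The $n$-point Gauss rule for $\varsigma$ is determined by the explicit
integrals $\Tr(S^\dagger S)^j$, $2\le j\le2n+1$. For the inner integral its
error is the minimum of $\int p^2d\varsigma/(1+tx)$ over polynomials of
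degree at most $n$ with $p(-1/t)=1$ (cf.\ \cite{GM}). With
$\Omega=\max\vp-\min\vp$ we have $\|Y\|\le e^\Omega$, hence
$x_j\le\sinh^2\Omega$. Chebyshev polynomials then bound the relative error
by $4\tanh^{4n}(\Omega/2)$.

On a black hole the dilaton does not have compact support. However,
Eqs.~(\ref{lower}) and (\ref{upper}) extend to every $\vp$ with finite
$N$. Gradients of test functions are dense among square integrable
gradients. The determinant (\ref{dirac}) is continuous in this norm by
Eq.~(\ref{cw}). So is $I$, by $|F'(s)|\le|s|^3/3$ and the Sobolev
inequality $\int\delta^4/|x-y|^4\le{\rm const}\,N^2$. The lower bound keeps
the determinant away from zero. Thus $U$ has a unique finite limit when a
cutoff on the dilaton is removed in this norm.

The Euclidean exterior of a static black hole with surface gravity $\kappa$
and tortoise coordinate $z_*$ is conformal to the plane, with
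$|x|=e^{\tau}$ and $\tau=\kappa z_*$. The angular integrals give
\begin{equation}
I=\int d\tau\,d\tau'\,
\frac{\cosh(\tau-\tau')}{|\sinh(\tau-\tau')|^3}\,
F\big(\vp(\tau)-\vp(\tau')\big).
\label{static}
\end{equation}
For the $D$-dimensional Schwarzschild solution with area radius $u$,
\[
dz_*=\frac{du}{1-(u_h/u)^{D-3}},\qquad \kappa=\frac{D-3}{2u_h},\qquad
\phi=-\frac{D-2}2\log u+{\rm const},
\]
and one finds $N=\pi(D-2)$. The sum $U/2$ of all orders beyond the second
is therefore finite. It differs from the quadrature $-I/2$ by an amount
between $-(D-2)/4$ and $0.55(D-2)$.

As a consistency check take $\vp=a\tau$ on a long annulus and ignore its
ends. Per unit $\tau$ one has $N=2\pi a^2$, and separation of variables and
Eq.~(\ref{static}) give
\[
U=2\sum_{n\ge1}\Big(\sqrt{n^2+a^2}-n-\frac{a^2}{2n}\Big),\qquad
I=a\int_0^\infty\frac{a\tau-\tanh a\tau}{\sinh^2\tau}\,d\tau .
\]
The ratio $2\pi(U+I)/N$ behaves as $\zeta(3)a^2/4$ for small $a$ and tends
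to about $0.13$ for large $a$. Both lie well inside the proved interval
$[-1,\frac32+\log2]$.

\section{Conclusions}

Equations (\ref{split}) and (\ref{exact}) give the exact one-loop action
for arbitrary dilaton coupling and measure as a positive determinant.
Equation (\ref{window}) encloses it between two values of the closed form
(\ref{Gamma}). That single expression contains the anomaly, the nonlocal
quadratic term and the Coleman--Weinberg logarithm, and its error is
bounded uniformly in the background.

The closed form is not exact, and we do not expect the constants to be
optimal. The result is Euclidean and assumes the topology of the plane. It
bounds the action and not its functional derivatives, so it does not
determine the Hawking flux. That flux is known from mode sums to contain a
greybody factor \cite{BFFNSZ}, and hence to lie below the minimal coupling
value obtained in \cite{KV}. A uniform estimate of the present kind for the
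energy-momentum tensor remains to be found.

\begin{thebibliography}{99}
\bibitem{Polyakov} A.M. Polyakov, Phys. Lett. B {\bf 103}, 207 (1981).
\bibitem{MWZ} V. Mukhanov, A. Wipf and A. Zelnikov, Phys. Lett. B
{\bf 332}, 283 (1994).
\bibitem{KV} W. Kummer and D.V. Vassilevich, hep-th/9811092.
\bibitem{LMR} F.C. Lombardo, F.D. Mazzitelli and J.G. Russo,
gr-qc/9808048.
\bibitem{GZ} Yu.V. Gusev and A.I. Zelnikov, hep-th/9910198.
\bibitem{ST} A.S. Schwarz and A.A. Tseytlin, Nucl. Phys. B {\bf 399}, 691
(1993).
\bibitem{VZ} D.V. Vassilevich and A. Zelnikov, hep-th/0009084.
\bibitem{HK} D. Hofmann and W. Kummer, gr-qc/0408088; gr-qc/0512163.
\bibitem{BM} A.O. Barvinsky and V.F. Mukhanov, hep-th/0203132;
A.O. Barvinsky and D.V. Nesterov, hep-th/0402043.
\bibitem{WX} C.-H. Wu and J. Xu, arXiv:2303.03410.
\bibitem{Wu} C.-H. Wu, arXiv:2610.20705.
\bibitem{Seiler} E. Seiler, Commun. Math. Phys. {\bf 42}, 163 (1975).
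\bibitem{Fry} M.P. Fry, hep-th/0111244.
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd
ed. (AMS, Providence, 2005).
\bibitem{BU} R.M. Brown and G. Uhlmann, Commun. Part. Diff. Eq. {\bf 22},
1009 (1997).
\bibitem{Cwikel} M. Cwikel, Ann. Math. {\bf 106}, 93 (1977).
\bibitem{KS} N. Kerzman and E.M. Stein, Math. Ann. {\bf 236}, 85 (1978).
\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, ``Another look at
Sobolev spaces'', in {\it Optimal Control and Partial Differential
Equations} (IOS Press, Amsterdam, 2001).
\bibitem{Yafaev} D.R. Yafaev, {\it Mathematical Scattering Theory: General
Theory} (AMS, Providence, 1992), Ch.~8.
\bibitem{Bhatia} R. Bhatia, Linear Algebra Appl. {\bf 375}, 211 (2003).
\bibitem{BL} F.A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972);
E.H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{GM} G.H. Golub and G. Meurant, {\it Matrices, Moments and
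Quadrature with Applications} (Princeton University Press, 2010).
\bibitem{BFFNSZ} R. Balbinot, A. Fabbri, P. Nicolini, V. Frolov, P. Sutton
and A. Zelnikov, hep-th/0012048.
\end{thebibliography}
\end{document}
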